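\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ag}{\hat{\mathfrak{g}}}
\newcommand{\aI}{\hat{I}}
\newcommand{\U}{U_q'(\hat{\mathfrak{g}})}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}_{\theta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}_0}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[A short proof of the PBW realization of KR crystals]
{A short proof of the PBW realization of Kirillov--Reshetikhin crystals with special nodes}
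\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang showed that the Kirillov--Reshetikhin (KR) crystal $B^{r,s}$ of type $\mathrm{E}_6^{(1)}$ or $\mathrm{E}_7^{(1)}$, with $r$ minuscule and $s\ge 1$, is a crystal of Lusztig data on which $\te_0$ raises the multiplicity of the maximal root $\theta$ by one. We give a short proof of this theorem. It applies, with no case distinction, to every node in the orbit of $0$ in every affine type. The generator $e_0$ commutes with $U_q^-(\g)$, so it acts on the PBW monomials in the KR module by appending the root vector $f_\theta$. A computation in rank one carries this formula to $q=0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\ag$ be an affine Lie algebra with index set $\aI=I\sqcup\{0\}$, and let $\g$ be the simple Lie algebra with index set $I$. The Kirillov--Reshetikhin (KR) modules form a family of finite-dimensional irreducible modules over the quantum affine algebra $\U$, indexed by $r\in I$, an integer $s\ge1$ and a spectral parameter. A conjecture of Hatayama et al.\ \cite{HKOTY} predicts that, for a suitable spectral parameter, each of them has a crystal $B^{r,s}$.

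Call $r\in I$ \emph{special} if an automorphism of the affine Dynkin diagram takes $0$ to $r$. In types $\mathrm{A}_n^{(1)}$, $\mathrm{D}_n^{(1)}$, $\mathrm{E}_n^{(1)}$ the special nodes are exactly the minuscule ones. For special $r$, the crystal $B^{r,s}$ exists by \cite{KKMMNN}, and as a $\g$-crystal it is the highest weight crystal $B(s\varpi_r)$. The problem is to find its $0$-arrows.

The main theorem of Jang's paper \cite[Theorem 5.1]{Jang} solves this problem in types $\mathrm{E}_6^{(1)}$ and $\mathrm{E}_7^{(1)}$. Put $J=I\setminus\{r\}$. For a suitable PBW basis of $U_q^-(\g)$, the crystal $B(s\varpi_r)$ is parametrized by a set $\B^{J,s}$ of Lusztig data $\bc=(c_\beta)$, supported on the positive roots which involve $\alpha_r$. The theorem says that
\begin{equation}\label{eq:intro}
\B^{J,s}\otimes T_{s\varpi_r}\cong B^{r,s},\qquad\text{where}\quad \te_0\bc=\bc+\one .
\end{equation}
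Here $\theta=\delta-\alpha_0$, and $\one$ is the unit vector at $\theta$. In this paper we prove \eqref{eq:intro} directly, for all special nodes at once (Theorem \ref{thm:main}).

The idea is to compute in the module before passing to the crystal. Let $v$ be the highest weight vector of the KR module, and let $F(\bc)$ be the PBW monomial with exponents $\bc$. For weight reasons $e_0v$ is a multiple of $f_\theta v$, and we may normalize so that the two are equal. Now $e_0$ commutes with every $f_i$ $(i\in I)$, and the last factor of $F(\bc)$ is $f_\theta^{(c_\theta)}$. Therefore
\begin{equation}\label{eq:intro2}
e_0F(\bc)v=F(\bc)f_\theta v=[c_\theta+1]\,F(\bc+\one)v .
\end{equation}
This is how $e_0$ acts on a string of divided powers, and an elementary lemma on $U_q(\mathfrak{sl}_2)$ turns \eqref{eq:intro2} into \eqref{eq:intro}. About the KR module we use only that it has a crystal pseudo-base and is irreducible over $U_q(\g)$. Both facts are also used in \cite{Jang}.

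Models of the form \eqref{eq:intro} originate in the work of Kwon \cite{Kw13} and Jang--Kwon \cite{JK19} on non-exceptional types. The proof in \cite{Jang} verifies that certain explicit reduced words are simply braided, and tabulates the resulting signature rules \cite{SST} for each $(\g,r)$. A symmetry of these tables identifies the crystal obtained by deleting the $r$-arrows. The proof ends with the uniqueness theorem of Jones--Schilling \cite{JS10} and an $\mathrm{E}_7^{(1)}$ analogue of it based on \cite{BS}.

Recently, Jang and Scrimshaw \cite[Theorem 5.2]{JSc} established the model for all special nodes, so the generality of our statement is due to them. Their proof is almost uniform. It also rests on the reconstruction of the KR crystal from its branching rules \cite{JS10}. This requires two technical lemmas, which they prove for minuscule weights from the embedding $B(s\varpi_r)\subset B(\varpi_r)^{\otimes s}$ and transfer to cominuscule weights by virtual crystals. A different polytope model, obtained by Okado \cite{Ok} from geometric crystals, is likewise identified with $B^{r,s}$ by uniqueness. The proof below uses no characterization of KR crystals, branching rule, signature rule or virtual crystal.

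The closest precedent for \eqref{eq:intro2} is the work of Jang--Kwon--Park \cite{JKP1,JKP2}. Motivated by the crystal model, they realized prefundamental modules of the Borel subalgebra on a quantum nilpotent subalgebra, letting $e_0$ act as multiplication by a root vector for $\theta$. We argue in the opposite direction: such a formula holds in the KR module itself, and it implies the crystal model.

Section \ref{sec:prelim} collects the standard results that we quote. Section \ref{sec:BJ} recalls the $\g$-crystal $\B^{J,s}$, with proofs. The main theorem is stated and proved in Section \ref{sec:KR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Roots and weights}
Fix a special node $r\in I$ and an integer $s\ge1$. The cases treated in \cite{Jang} are $\mathrm{E}_6^{(1)}$ with $r=1,6$ and $\mathrm{E}_7^{(1)}$ with $r=7$, in Bourbaki's labelling.

Let $\alpha_i$ and $h_i$ $(i\in\aI)$ be the simple roots and coroots, and let $\delta$ be the null root. We scale the invariant form so that $(\alpha_i,\alpha_i)\in2\Z_{>0}$. Write $\Phi^+$, $P$ and $\varpi_i$ for the positive roots, the weight lattice and the fundamental weights of $\g$.

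Since there is a special node, $\ag$ is not of type $\mathrm{A}_{2n}^{(2)}$, and $\theta=\delta-\alpha_0$ is a dominant root of $\g$. It is the maximal root in untwisted types and the maximal short root in twisted types \cite[Chapter 6]{Kac}. Diagram automorphisms fix $\delta$ and preserve the form. Hence
\begin{equation}\label{eq:theta}
\text{$\alpha_r$ has coefficient $1$ in $\theta$},\qquad
(\theta,\theta)=(\alpha_0,\alpha_0)=(\alpha_r,\alpha_r).
\end{equation}
We identify $P$ with the lattice of level zero weights of $\ag$ modulo $\delta$. Then $\alpha_0$ becomes $-\theta$, and $\langle\varpi_r,h_0\rangle=-1$.

\subsection{Crystals}
Our conventions for crystals are those of \cite{Kas91,Kas95}. Let $e_i,f_i$ $(i\in\aI)$ be the Chevalley generators of the $\Q(q)$-algebra $\U$, and let $U_q^-(\g)$ be the subalgebra generated by the $f_i$ with $i\in I$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$. We abbreviate $[m]_0$ to $[m]$. Let $\A\subset\Q(q)$ be the local ring at $q=0$.

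A \emph{crystal pseudo-base} of a finite-dimensional module is a pair $(L,B)$ with the following properties (see \cite{KKMMNN}, \cite[Section 2.2]{OS}).
\begin{itemize}
\item $L$ is an $\A$-lattice, graded by weight and stable under the Kashiwara operators $\te_i,\tf_i$.
\item $B=B'\sqcup(-B')$ for a $\Q$-basis $B'$ of $L/qL$ consisting of weight vectors.
\item The $\te_i,\tf_i$ preserve $B\cup\{0\}$, and $\tf_ib=b'$ is equivalent to $\te_ib'=b$ for $b,b'\in B$.
\end{itemize}
Its crystal is $B/\{\pm1\}$. We write $\ov u$ for the class of $u\in L$ in $L/qL$.

For dominant $\mu$, let $V(\mu)$ be the irreducible module of highest weight $\mu$, and let $(L(\mu),B(\mu))$ be the crystal base generated by a chosen highest weight vector. Over a quantum group of finite type, every crystal pseudo-base of a finite-dimensional module is a direct sum of pairs $(L(\mu),\pm B(\mu))$. This is the usual uniqueness of crystal bases \cite[Theorem 3]{Kas91}, in which signs play no role (cf.\ \cite{KKMMNN}). In particular, the crystal of a finite-dimensional $\U$-module is \emph{regular}: its restriction to any proper subset of $\aI$ is a disjoint union of crystals of irreducible integrable highest weight modules.

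A subset of a crystal is viewed as a crystal by setting $\te_ib$ or $\tf_ib$ equal to $\mathbf 0$ when it leaves the subset. As usual, $T_\mu=\{t_\mu\}$ denotes the one-element crystal which shifts weights by $\mu$.

\subsection{PBW crystals}
Let $w_0$ be the longest element of the Weyl group of $\g$, and define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. A reduced word $\bi=(i_1,\dots,i_N)$ of $w_0$ gives an enumeration of $\Phi^+$ and root vectors in $U_q^-(\g)$,
\[
\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}),\qquad
f_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(f_{i_k}),
\]
where $T_i$ is the automorphism $T''_{i,1}$ of \cite{Lu93}. For $\bc=(c_\beta)\in\Z_{\ge0}^{\Phi^+}$ put
\[
F(\bc)=f_{\beta_1}^{(c_{\beta_1})}\cdots f_{\beta_N}^{(c_{\beta_N})},\qquad
f_{\beta_k}^{(m)}=f_{\beta_k}^m/[m]_{i_k}!\,.
\]
This monomial has weight $\wt(\bc)=-\sum_\beta c_\beta\beta$. Let $(L(\infty),B(\infty))$ be the crystal base of $U_q^-(\g)$, and put $\varepsilon_i^*(b)=\varepsilon_i(b^*)$, where $*$ is Kashiwara's involution.

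\begin{thm}[Lusztig \cite{Lu90,Lu90b}, Saito \cite{Sai}]\label{thm:PBW}
The monomials $F(\bc)$ form an $\A$-basis of $L(\infty)$ which reduces to $B(\infty)$ modulo $qL(\infty)$. If $\beta_N=\alpha_j$, then $\varepsilon_j^*$ takes the value $c_{\beta_N}$ on the class of $F(\bc)$.
\end{thm}

We denote by $\B_\bi$ the set $\Z_{\ge0}^{\Phi^+}$, identified in this way with the crystal $B(\infty)$.

\begin{thm}[Kashiwara {\cite[Theorem 5]{Kas91}, \cite[Proposition 8.2]{Kas95}}]\label{thm:proj}
Let $v$ be the highest weight vector of $V(\mu)$. The map $x\mapsto xv$ sends $L(\infty)$ onto $L(\mu)$. Modulo $q$, it kills the elements of $B(\infty)$ outside
\[
S_\mu=\{\,b\in B(\infty)\mid \varepsilon_i^*(b)\le\langle\mu,h_i\rangle\ \text{ for all } i\in I\,\},
\]
and it induces an isomorphism of $\g$-crystals $S_\mu\otimes T_\mu\to B(\mu)$.
\end{thm}

\subsection{KR modules}
Let $V$ be the KR module attached to $(r,s)$, with the spectral parameter given by the fusion construction \cite{KKMMNN,OS}.

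\begin{thm}\label{thm:KRmodule}
For a special node $r$, the following hold.
\begin{enumerate}
\item $V\cong V(s\varpi_r)$ as a $U_q(\g)$-module \textup{(\cite{Cha}; see \cite{Her} for twisted types)}.
\item $V$ has a crystal pseudo-base $(L,B)$ \textup{(\cite[Proposition 3.4.4]{KKMMNN}; see also \cite[Section 3.2]{OS})}.
\end{enumerate}
\end{thm}

By definition, $B^{r,s}=B/\{\pm1\}$. Choose $v\in L$ of weight $s\varpi_r$ with $\ov v\in B$, and identify $V$ with $V(s\varpi_r)$ so that $v$ is the highest weight vector. Uniqueness of crystal bases over $U_q(\g)$ gives
\begin{equation}\label{eq:LB}
L=L(s\varpi_r),\qquad B=B(s\varpi_r)\sqcup(-B(s\varpi_r)).
\end{equation}

\section{Crystals of the quantum nilpotent subalgebras}\label{sec:BJ}

The two statements in this section are known; compare \cite[Section 3.3]{JKP1}, \cite[Section 3.2]{JK19} and \cite[Section 4.2]{Jang}. We include proofs, so that nothing below depends on those papers.

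\subsection{The order on the positive roots}
Put $J=I\setminus\{r\}$. Let $\Phi^+(J)$ be the set of positive roots in which $\alpha_r$ has a non-zero coefficient. For $K\subset I$, let $w_K$ be the longest element of $\langle s_k\mid k\in K\rangle$. Set $w^J=w_Jw_0$ and $M=\ell(w^J)$. Then $w_0=w^Jw_{J^*}$, and the lengths add. Fix any reduced words $\bi^J$ of $w^J$ and $\bi_{J^*}$ of $w_{J^*}$. From now on, $\bi$ is their concatenation $\bi^J\cdot\bi_{J^*}$. The words used in \cite{Jang} are of this form.

\begin{lem}\label{lem:order}
We have $\{\beta_1,\dots,\beta_M\}=\Phi^+(J)$ and $\beta_M=\theta$.
\end{lem}

\begin{proof}
The roots $\beta_1,\dots,\beta_M$ are the $\beta\in\Phi^+$ with $(w^J)^{-1}\beta<0$, that is, with $w_J\beta>0$. These are the elements of $\Phi^+(J)$. Next, $\beta_M=-w^J\alpha_{i_M}=w_J\alpha_{i_M^*}$. Since $w_J$ does not change the coefficient of $\alpha_r$, we get $i_M^*=r$. It remains to see that $\gamma=w_J\theta$ equals $\alpha_r$.

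By \eqref{eq:theta}, the root $\gamma$ lies in $\alpha_r+\sum_{j\in J}\Z_{\ge0}\alpha_j$ and has the same length as $\alpha_r$. Since $\theta$ is dominant, $(\gamma,\alpha_j)\le0$ for $j\in J$. Hence $(\gamma,\gamma)\le(\gamma,\alpha_r)$, and the Cauchy--Schwarz inequality forces $\gamma=\alpha_r$.
\end{proof}

\subsection{The crystals $\B^J$ and $\B^{J,s}$}
Consider the subcrystals
\begin{align*}
\B^J&=\{\,\bc\in\B_\bi\mid c_\beta=0\ \text{ for }\beta\notin\Phi^+(J)\,\},\\
\B^{J,s}&=\{\,\bc\in\B^J\mid \varepsilon_r^*(\bc)\le s\,\}.
\end{align*}
The monomials $F(\bc)$ with $\bc\in\B^J$ span the quantum nilpotent subalgebra $U_q^-(w^J)$. For $\bc\in\B_\bi$, put
\[
v_\bc=F(\bc)v\in L,\qquad b_\bc=\ov{v_\bc}\in B(s\varpi_r)\cup\{0\}.
\]

\begin{prop}\label{prop:classical}
We have $b_\bc\ne0$ if and only if $\bc\in\B^{J,s}$. The map $\bc\otimes t_{s\varpi_r}\mapsto b_\bc$ is an isomorphism of $\g$-crystals $\B^{J,s}\otimes T_{s\varpi_r}\to B(s\varpi_r)$.
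\end{prop}

\begin{proof}
Suppose that $\bc\notin\B^J$. By Lemma \ref{lem:order}, $F(\bc)$ ends in a root vector $f_\beta$ with $\beta\notin\Phi^+(J)$. By its weight, $f_\beta$ is a polynomial without constant term in the $f_j$ $(j\in J)$. These kill $v$, so $v_\bc=0$.

Suppose that $\bc\in\B^J$, and let $j\in J$. The monomial $F(\bc)$ does not depend on $\bi_{J^*}$, so we may take this word to end in $j^*$. Then $\beta_N=-w_0\alpha_{j^*}=\alpha_j$, and Theorem \ref{thm:PBW} gives $\varepsilon_j^*(\bc)=0$. Both assertions now follow from Theorem \ref{thm:proj}.
\end{proof}

\section{Kirillov--Reshetikhin crystals with special nodes}\label{sec:KR}

\subsection{The main theorem}
Let $\one\in\B^J$ have entry $1$ at $\theta$ and $0$ elsewhere. As in \cite{JK19,Jang}, define operators on $\B^J$ by
\[
\te_0\bc=\bc+\one,\qquad
\tf_0\bc=\begin{cases}\bc-\one&\text{if }c_\theta>0,\\ \mathbf 0&\text{if }c_\theta=0.\end{cases}
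\]
They induce operators on the subset $\B^{J,s}$, and hence on $\B^{J,s}\otimes T_{s\varpi_r}$. For an element $x=\bc\otimes t_{s\varpi_r}$ of the latter, set $\varphi_0(x)=c_\theta$ and $\varepsilon_0(x)=c_\theta-\langle\wt(x),h_0\rangle$.

\begin{thm}\label{thm:main}
Let $r$ be a special node and let $s\ge1$. Then $\B^{J,s}\otimes T_{s\varpi_r}$ is a regular $\ag$-crystal, and $\bc\otimes t_{s\varpi_r}\mapsto\pm b_\bc$ is an isomorphism of $\ag$-crystals
\[
\B^{J,s}\otimes T_{s\varpi_r}\ \cong\ B^{r,s}.
\]
In particular, this holds for all minuscule nodes in types $\mathrm{E}_6^{(1)}$ and $\mathrm{E}_7^{(1)}$.
\end{thm}

\begin{rem}
We comment on two points of wording in \cite[Section 5]{Jang}. First, the theorem there attaches the word ``regular'' to $\B^J$. Since $\tf_r$ never vanishes on $\B^J$, this must refer to $\B^{J,s}\otimes T_{s\varpi_r}$, the crystal treated in its proof. Second, the formulas for $\varphi_0$ and $\varepsilon_0$ are written there on $\B^J$. We impose them after the shift of weights, as is necessary for them to be the string lengths.
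\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}
As a module over the copy of $U_{q_0}(\mathfrak{sl}_2)$ at the node $0$, the space $V$ is a direct sum of irreducibles. A summand of dimension $l+1$ with highest weight vector $x_l$ has the basis $x_k=f_0^{(l-k)}x_l$ $(0\le k\le l)$, in which
\begin{equation}\label{eq:sl2}
e_0x_k=[k+1]x_{k+1},\qquad \te_0x_k=x_{k+1},\qquad \tf_0x_k=x_{k-1}.
\end{equation}
Here $x_{-1}=x_{l+1}=0$. The vectors $x_0$ span $\ker f_0$, so $e_0=\te_0$ on $\ker f_0$.

The first lemma compares $e_0$ with $\te_0$. It is an estimate on strings of the kind familiar from \cite{Kas91}, and it holds in any finite-dimensional $\U$-module with a crystal pseudo-base.

\begin{lem}\label{lem:rankone}
Let $m\ge0$, and let $u,u'\in L$ satisfy
\[
u\in e_0^mV,\qquad e_0u=[m+1]u',\qquad \ov{u'}\in B\cup\{0\}.
\]
Then $\te_0\ov u\in\{\ov{u'},0\}$ and $\ov{u'}=\te_0\tf_0\ov{u'}$.
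\end{lem}

\begin{proof}
For $k\ge0$, put $p_k=\te_0^{\,k}\tf_0^{\,k}-\te_0^{\,k+1}\tf_0^{\,k+1}$. This operator preserves $L$. It fixes $b\in B$ if $\varphi_0(b)=k$, and kills $b$ otherwise. By \eqref{eq:sl2}, in each summand of $V$ it fixes $x_k$ and kills the other basis vectors. Hence $\te_0=\sum_{k\ge1}[k]^{-1}p_ke_0$ on $V$. Moreover $p_ku'=0$ for $k\le m$, since $u'\in e_0^{m+1}V$. Therefore
\[
\te_0u=\sum_{k\ge m+1}\frac{[m+1]}{[k]}\,p_ku'\equiv p_{m+1}u'\pmod{qL},
\]
because $[m+1]/[k]\in q_0^{\,k-m-1}\A$. Thus $\te_0\ov u=p_{m+1}\ov{u'}\in\{\ov{u'},0\}$. The second assertion is the equality $p_0u'=0$, read modulo $qL$.
\end{proof}

Let $a\in\A$ with $a(0)=\pm1$. Replacing $(e_0,f_0)$ by $(a^{-1}e_0,af_0)$ preserves the relations of $\U$, and it multiplies $\te_0$ and $\tf_0$ by $a^{-1}$ and $a$. So $(L,B)$ remains a crystal pseudo-base, with the same crystal $B^{r,s}$. We call this replacement a \emph{rescaling}.

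\begin{lem}\label{lem:e0}
After a rescaling, we have
\[
e_0v_\bc=[c_\theta+1]\,v_{\bc+\one}\qquad\text{for all }\bc\in\B^J .
\]
\end{lem}

\begin{proof}
Since $s\varpi_r+\theta$ is not a weight of $V$, we have $f_0v=0$. So $e_0v=\te_0v$ is an element of $L$ of weight $s\varpi_r-\theta$. Its class lies in $B$, because $\varepsilon_0(\ov v)=-\langle s\varpi_r,h_0\rangle=s>0$.

By Proposition \ref{prop:classical} and Nakayama's lemma, the $v_\bc$ with $\bc\in\B^{J,s}$ form an $\A$-basis of $L$. Every root in $\Phi^+(J)$ involves $\alpha_r$, and $\theta$ involves it exactly once. So $\one$ is the only element of $\B^J$ of weight $-\theta$. It follows that $e_0v=av_{\one}=af_\theta v$ with $a\in\A$, and $a(0)=\pm1$ by \eqref{eq:LB}. Rescale so that $a=1$.

The generator $e_0$ commutes with $f_i$ for $i\in I$, hence with $F(\bc)$. This gives $e_0v_\bc=F(\bc)f_\theta v$. For $\bc\in\B^J$, the last factor of $F(\bc)$ is $f_\theta^{(c_\theta)}$ by Lemma \ref{lem:order}. This divided power is taken with respect to $q_0$, by \eqref{eq:theta}. Thus $F(\bc)f_\theta=[c_\theta+1]F(\bc+\one)$.
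\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale as in Lemma \ref{lem:e0}. We claim that
\begin{equation}\label{eq:claim}
\te_0b_\bc=b_{\bc+\one}\qquad\text{for all }\bc\in\B^J.
\end{equation}
Lemma \ref{lem:e0} and induction on $c_\theta$ show that $v_\bc\in e_0^{c_\theta}V$. So Lemma \ref{lem:rankone} applies to $u=v_\bc$, $u'=v_{\bc+\one}$ and $m=c_\theta$. It gives
\begin{equation}\label{eq:two}
\te_0b_\bc\in\{b_{\bc+\one},0\},\qquad b_{\bc+\one}=\te_0\tf_0b_{\bc+\one}\qquad(\bc\in\B^J).
\end{equation}
If $b_{\bc+\one}=0$, the first relation proves the claim. Suppose that $b_{\bc+\one}\ne0$. By the second relation, \eqref{eq:LB} and Proposition \ref{prop:classical}, we have $b_{\bc+\one}=\pm\te_0b_\bd$ for some $\bd\in\B^{J,s}$. In particular $\te_0b_\bd\neq0$, so $\te_0b_\bd=b_{\bd+\one}$ by the first relation. Thus $b_{\bc+\one}=\pm b_{\bd+\one}\neq0$. Distinct elements of $\B^{J,s}$ give distinct members of the basis $B(s\varpi_r)$, so $\bd=\bc$. This proves \eqref{eq:claim}.

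By Proposition \ref{prop:classical} and \eqref{eq:LB}, the map in the theorem is an isomorphism of $\g$-crystals. It commutes with $\te_0$ by \eqref{eq:claim}, since $b_{\bc+\one}=0$ exactly when $\bc+\one\notin\B^{J,s}$.

For $\tf_0$, let $\bc\in\B^{J,s}$. If $c_\theta>0$, then $\te_0b_{\bc-\one}=b_\bc\ne0$, so $\bc-\one\in\B^{J,s}$ and $\tf_0b_\bc=b_{\bc-\one}$. If $c_\theta=0$, then $b_\bc\notin\te_0B$ by \eqref{eq:claim}, so $\tf_0b_\bc=0$. Hence the map commutes with $\tf_0$, and $\varphi_0(b_\bc)=c_\theta$. As the map preserves weights, it also preserves $\varepsilon_0$. It is therefore an isomorphism of $\ag$-crystals. Finally, $B^{r,s}$ is regular, being the crystal of a finite-dimensional $\U$-module, and hence so is $\B^{J,s}\otimes T_{s\varpi_r}$.
\end{proof}

\begin{rem}
The paper \cite{Jang} also gives signature rules for $\tf_j$ $(j\in J)$ and a path formula for $\varepsilon_r^*$ in type $\mathrm{E}$ (Proposition 4.3 and Theorem 6.4 there). These are separate statements about the $\g$-crystal $B(\infty)$, and they are neither used nor reproved here. They concern the same Lusztig data as Theorem \ref{thm:main}, so they can be combined with it as they stand.
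\end{rem}

\end{document}
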